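# Inverse Homomorphisms and Linear Context-Free Tree Languages of Rank Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the preimage of a linear context-free tree language under a linear tree homomorphism can have a yield that is not an indexed language. This happens already for nonterminals of rank at most two, which is optimal. We also determine all linear tree homomorphisms whose inverse preserves context-freeness: they are those in which the image of each symbol has at most one node where paths to variables branch.

## 1 Introduction

Context-free tree grammars (cftg) [13] rewrite nonterminals that take subtrees as parameters. Linear cftg never duplicate a parameter and serve as models of natural language syntax. With at most one parameter per nonterminal, they are essentially tree-adjoining grammars [10]. In translation one would like to apply a tree transducer to such a model and obtain a model of the same kind. A basic test case is the inverse of a linear tree homomorphism.

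Arnold and Dauchet [2] showed that general cftg fail this test, whereas Arnold and Leguy [3] obtained closure for cftg in Greibach form. The closest earlier work is that of Osterholzer, Dietze and Herrmann [11]. They gave a linear cftg with a nonterminal of rank three whose language has a preimage that is not context-free. They also proved closure for linear cftg of rank at most one.

Three questions remain. What happens at rank two? Can the failure be avoided by generating the same *words* with different trees, as is possible for the homomorphism of [11]? And which homomorphisms cause it? We answer them as follows.

- Closure fails at rank two. A grammar with two nonterminals and four productions has a preimage that is not context-free (Theorem 3.1).
- Changing the trees does not help in general. At rank two, the yield of a preimage need not be indexed, so that no cftg at all has this yield (Theorem 3.1).
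- For each $k\ge2$, the inverse of a linear homomorphism preserves the linear context-free tree languages of rank $k$ exactly when the homomorphism is *star-like*. The same condition characterizes the preservation of all context-free tree languages (Theorem 7.1). A weaker condition, *planarity*, governs the yields (Theorem 7.2).

Here is the idea of the counterexample. Its trees are combs, drawn with the root on the left:

```
   σ ─── z1 ─── σ ─── z2 ─── σ ── ··· ── zr ─── σ ─── ⋄
  / \          / \          / \                / \
 #  a^n1    b^m1 a^n2    b^m2 a^n3          b^mr  #
```

Each $z_i$ is a *marker* $c$ or $d$. In [11], chains are matched with other chains, which takes two parameters besides the one for the spine. We match chains with markers instead, which takes one. Each $a$ announces a later $d$, and each $b$ accounts for an earlier $c$. The two kinds of dependency are nested alternately, so that many are pending at every interior point of a suitable comb. A grammar must split the spine somewhere, and it cannot carry that many dependencies across the split.

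For words, a grammar could cut between the two chains of a $\sigma$, or store markers in its parameters. We prevent the first by exchanging the two chains. We prevent the second by putting a deep Dyck word after each marker, with a mirror copy on the other side of the spine.

Several ideas come from earlier work. The comb shape and the plan of splitting the spine are from [11]. Replacing part of an indexed derivation by a bounded one follows Gilman [7]. Using a copy to make subderivations deterministic goes back to Engelfriet and Skyum [5]; see also Kanazawa and Salvati [8]. Section 5 is a variant of the theorem of Ehrenfeucht and Rozenberg [4] that Dyck languages are not EDT0L, and it uses the three-branch argument from graph searching [12]. The positive construction in Section 7 extends the one for alphabetic homomorphisms in [2, 11].

Section 2 fixes notation, and Section 3 presents the counterexample. Sections 4 and 5 study the derivation trees of a hypothetical indexed grammar for its yield, and Section 6 derives the contradiction. Section 7 classifies the homomorphisms.

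## 2 Preliminaries

For a word $u$, we write $u^R$ for its reversal and $|u|_a$ for the number of occurrences of $a$ in it.

**Trees.** The set of trees over a ranked alphabet $\Sigma$ is $T_\Sigma$. Symbols of rank zero are *leaf symbols*, and every ranked alphabet is assumed to contain one. We omit parentheses after unary symbols. The tree $t[t_1,\dots,t_n]$ results from $t$ by substituting $t_i$ for the variable $x_i$. The *yield* $\mathrm{yd}(t)$ is the word of leaf labels of $t$.

**Context-free tree grammars.** A cftg has a ranked alphabet of nonterminals, a variable-free tree as axiom, and finitely many productions $A(x_1,\dots,x_n)\to t$. Derivations are unrestricted or, equivalently, outside-in (OI). The grammar is *linear* (resp. *simple*) if every $x_i$ occurs at most (resp. exactly) once in each such $t$. Its *rank* is the largest rank of a nonterminal.

Let $\mathrm{CF}$ be the class of context-free tree languages, and let $\mathrm{LCF}_k$ be the class generated by linear cftg of rank at most $k$. Thus $\mathrm{LCF}_0$ is the class of regular tree languages.

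**Tree homomorphisms.** A homomorphism $h\colon T_\Sigma\to T_\Delta$ is given by a tree $h(\sigma)$ over $\Delta$ and $x_1,\dots,x_n$ for each $\sigma\in\Sigma$ of rank $n$. It is *linear* if no $h(\sigma)$ repeats a variable. It is a *relabeling* if it only renames symbols. Regular tree languages are closed under linear homomorphisms and under inverse homomorphisms [6].

**Lemma 2.1** (cf. [9, 13, 14]). *The class $\mathrm{CF}$ and each class $\mathrm{LCF}_k$, $k\ge1$, are closed under*

1. *inverse relabelings;*
2. *intersection with regular tree languages;*
3. *linear homomorphisms;*
4. *expansion, that is, treating some terminals as nonterminals of a simple cftg of rank at most one, and replacing their occurrences independently by terminal trees that they derive.*

*Proof.* We recall the standard constructions in order to keep track of ranks. For a nonempty language, we may assume that every nonterminal derives a terminal tree [11, Section 2]. A linear grammar may also be assumed simple, without raising its rank: record in each nonterminal which parameters will be used, drop the others, and remove unproductive nonterminals.

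For (1), relabel the terminals in the axiom and right-hand sides of a simple grammar in all possible ways. In a general cftg, turn each terminal into a nonterminal that chooses a preimage. For (2), use Rounds's product construction [14]. In a simple grammar it attaches one state to the root and one to each parameter of a nonterminal, so ranks are unchanged.

For (3), apply the homomorphism to the axiom and the right-hand sides. By linearity, the new derivation steps are the old ones outside deleted subtrees, and deleted subtrees can always be completed. For (4), add the productions of the second grammar. In (1) and (4), the added steps can be postponed to the end of an OI derivation. ∎

**Indexed grammars.** An indexed grammar [1] has finite sets $N$ of nonterminals, $T$ of letters and $F$ of indices. In a sentential form, each nonterminal carries a *stack* $s\in F^*$. The start symbol carries the empty stack. Productions may be assumed to have four forms:

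- $A\to BC$ rewrites $As$ to $Bs\,Cs$;
- the *push* $A\to Bf$ rewrites $As$ to $Bfs$;
- the *pop* $Af\to B$ rewrites $Afs$ to $Bs$;
- $A\to z$, with $z\in T\cup\{\varepsilon\}$, rewrites $As$ to $z$.

Indexed languages are closed under rational transductions [1]. The yield of every context-free tree language is indexed [13, 14].

## 3 The tree languages $L_0$ and $L_1$

### 3.1 The grammar $G_0$

Let $\Delta_0$ consist of binary symbols $\delta_1,\delta_2$, unary symbols $a,b,c,d$, and leaf symbols $\#,\diamond$. The simple cftg $G_0$ has axiom $\delta_1(\#,A(\#,\delta_2(\#,\diamond)))$ and productions

$$
\begin{aligned}
A(x_1,x_2)&\to A(ax_1,B(\#,x_2))\;\mid\;\delta_2(x_1,\,c\,\delta_1(\#,x_2)),\\
B(x_1,x_2)&\to A(\#,B(bx_1,x_2))\;\mid\;\delta_2(\#,\,d\,\delta_1(x_1,x_2)).
\end{aligned}
$$

A *cell* $(n,z,m)$, with $n,m\ge0$ and $z\in\{c,d\}$, stands for the context $\delta_2(a^n\#,\,z\,\delta_1(b^m\#,x))$. We define two kinds of sequences of cells inductively:

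- the cell $(n,c,0)$ followed by $n$ $B$-blocks is an *$A$-block*;
- $m$ $A$-blocks followed by the cell $(0,d,m)$ form a *$B$-block*.

Apply the first production for $A$ exactly $n$ times and then the second, and do likewise for $B$. This shows that $A(\#,x)$ and $B(\#,x)$ derive exactly the compositions of the cells of $A$-blocks and $B$-blocks, respectively.

### 3.2 The homomorphism $h_0$ and its preimage

Let $\Sigma_0$ arise from $\Delta_0$ by replacing $\delta_1,\delta_2$ with a ternary symbol $\sigma$. As in [11], let

$$h_0(\sigma)=\delta_1(x_1,\delta_2(x_2,x_3)),$$

and let $h_0$ fix all other symbols. Put $L_0=h_0^{-1}(\mathcal L(G_0))$. This language consists of the trees

$$\sigma\bigl(\#,a^{n_1}\#,\;z_1\,\sigma(b^{m_1}\#,a^{n_2}\#,\;z_2\cdots z_r\,\sigma(b^{m_r}\#,\#,\diamond)\cdots)\bigr),$$

where $(n_1,z_1,m_1)\cdots(n_r,z_r,m_r)$ is an $A$-block.

### 3.3 From trees to words

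Let $\Gamma$ consist of the four letters $0$, $1$, $\langle$ and $\rangle$. For $n\ge1$, we call the words $\langle0^n\rangle$ and $\langle1^n\rangle$ *parentheses*, and *partners* of each other. Two different occurrences of parentheses in a word never overlap. The set $\mathcal D$ of *Dyck words* is the least set that contains $\varepsilon$ and contains

$$\langle0^n\rangle\,g_1g_2g_3\,\langle1^n\rangle\qquad\text{for all }n\ge1\text{ and }g_1,g_2,g_3\in\mathcal D .$$

Let $\Delta_1$ consist of binary symbols $\delta_1,\delta_2,\mu$ and the *leaf* symbols $a,b,c,d,\#,\diamond$ and those of $\Gamma$. For $z\in\Gamma$, abbreviate $\mu(z,\mu(t,z))$ by $\hat z\,t$. We obtain $G_1$ from $G_0$ by the replacements

$$at\mapsto\mu(a,t),\quad bt\mapsto\mu(b,t),\quad ct\mapsto\mu(c,Dt),\quad dt\mapsto\mu(d,Dt),\tag{1}$$

where $D$ and $D'$ are new unary nonterminals with productions

$$Dx\to x\;\mid\;\hat\langle\,D'\,\hat\rangle\,x,\qquad\quad D'x\to\hat0\,D'\,\hat1\,x\;\mid\;\hat0\,\hat\rangle\,DDD\,\hat\langle\,\hat1\,x .$$

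The yields of the trees derived from $Dx$ are the words $g\,x\,g^R$ with $g\in\mathcal D$. The grammar $G_1$ is simple and has rank two.

Let $\Sigma_1$ arise from $\Delta_1$ by replacing $\delta_1,\delta_2$ with $\sigma$. Let

$$h_1(\sigma)=\delta_1(x_2,\delta_2(x_1,x_3)),$$

and let $h_1$ fix all other symbols. Put $L_1=h_1^{-1}(\mathcal L(G_1))$, and note that $h_1(L_1)=\mathcal L(G_1)$.

Let $Y$ result from $\mathrm{yd}(L_1)$ by erasing $\#$. Then $Y$ consists of the words $U\diamond V$ with

$$U=a^{n_1}\,z_1g_1\,a^{n_2}b^{m_1}\,z_2g_2\cdots a^{n_r}b^{m_{r-1}}\,z_rg_r\,b^{m_r},\qquad V=(g_1\cdots g_r)^R,\tag{2}$$

where $(n_1,z_1,m_1)\cdots(n_r,z_r,m_r)$ is an $A$-block and $g_1,\dots,g_r\in\mathcal D$. The letters $c,d$ are called *markers*. Let $\gamma$ be the word homomorphism that erases all letters outside $\Gamma$.

**Proposition 3.1.** *Every word of $Y$ contains $\diamond$ exactly once. If $U\diamond V\in Y$, then*

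- **(Y1)** $V=\gamma(U)^R$;
- **(Y2)** $|U|_a=|U|_d$ *and* $|U|_c=|U|_b+1$;
- **(Y3)** *a parenthesis occurs in $U$ if and only if its partner does.*

*Proof.* Everything except (Y2) is immediate from (2). In the inductive construction of an $A$-block, each $B$-block contributes one $d$ and is counted by one $a$ of its parent. Each $A$-block contributes one $c$ and, unless it is outermost, is counted by one $b$ of its parent. ∎

**Theorem 3.1.** *The languages $\mathcal L(G_0)$ and $\mathcal L(G_1)$ belong to $\mathrm{LCF}_2$. The yield of $L_1=h_1^{-1}(\mathcal L(G_1))$ is not indexed. Neither $L_1$ nor $L_0=h_0^{-1}(\mathcal L(G_0))$ is context-free.*

It suffices to prove that $Y$ is not indexed. Then $\mathrm{yd}(L_1)$ is not indexed, so $L_1\notin\mathrm{CF}$. Moreover, $L_1$ arises from $L_0$ by the linear homomorphism given by (1) and $\sigma\mapsto\sigma(x_2,x_1,x_3)$, followed by the expansion of $D$. Hence $L_0\notin\mathrm{CF}$ by Lemma 2.1.

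## 4 A normal form and its derivation trees

*Throughout Sections 4 to 6, suppose that $G$ is an indexed grammar for $Y$, with nonterminal set $N$.*

**Lemma 4.1.** *We may assume that $\diamond$ is only ever produced by a nonterminal with an empty stack.*

*Proof.* Add nonterminals $S',X,X',O$ and an index $\bot$. Make $S'$ the start symbol, with production $S'\to S\bot$, where $S$ is the old start symbol. Replace each production $A\to\diamond$ by $A\to XO$. Add $O\to\varepsilon$, $X\bot\to X'$, $X'\to\diamond$, and $Xf\to X$ for all old indices $f$. ∎

Consider a derivation tree of a word $U\diamond V$. By a *node* we mean an inner node, whose label is a nonterminal with a stack. The *yield* $\mathrm{yd}(x)$ of a node $x$ is the factor of $U\diamond V$ below it. Every node counts as its own descendant. The *spine* consists of the nodes above the leaf $\diamond$. A *left node* is a node to the left of the spine.

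**Lemma 4.2.** *If the label of a left node $x$ derives a terminal word $u$, then $\gamma(u)=\gamma(\mathrm{yd}(x))$.*

*Proof.* Replacing $\mathrm{yd}(x)$ by $u$ gives a word $U'\diamond V\in Y$. By (Y1), $\gamma(U')=\gamma(U)$. Cancel the common prefix and suffix. ∎

Let $x$ be a node with stack $s$. The *exits* of $x$ are its topmost descendants at which a pop is applied to a stack of length $|s|$. Every exit has stack $s$, and different exits have disjoint yields.

A *segment* is a pair $(x,y)$ of spine nodes such that $y$ is a descendant of $x$, both have the same stack, and no node between them has a shorter stack. It induces a factorization

$$U=\lambda\,\ell\,\lambda',$$

where $\lambda$ lies to the left of $\mathrm{yd}(x)$, and $\lambda'$ is the part of $U$ inside $\mathrm{yd}(y)$. We call $\ell$ the *left piece* of the segment. Its *left exits* are the exits of $x$ that are left nodes and are not descendants of $y$. By Lemma 4.1, the first and last spine nodes form a segment, whose left piece is $U$.

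**Lemma 4.3.** *There is a constant $K\ge1$, depending only on $G$, such that the following holds in every derivation tree.*

1. *The label of each node $x$ derives a product of at most $K$ factors, each a letter or the yield of an exit of $x$.*
2. *For each segment, with $U=\lambda\ell\lambda'$ as above, there is a word $\lambda\ell'\lambda'\diamond V'\in Y$ in which $\ell'$ is a product of at most $K$ factors, each a letter or the yield of a left exit. For every nonterminal that occurs at a left exit, some factor is the yield of a left exit with this nonterminal.*

*Proof.* We begin with (2). Let the segment be $(x,y)$, with labels $As$ and $Bs$. Prune the subtree of $x$ at $y$ and at the exits of $x$ that are not descendants of $y$. All remaining stacks end in $s$, and no remaining step pops an index of this suffix.

Deleting the suffix gives a derivation $A\Rightarrow^*\alpha B\beta$, with $\alpha,\beta\in(N\cup T)^*$ and all stacks in the final form empty. The nonterminals in $\alpha$ come from the left exits. Those in $\beta$ come from exits to the right of the spine. Let $N_1$ and $N_2$ be the sets of nonterminals in $\alpha$ and $\beta$.

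There are finitely many quadruples $(A,B,N_1,N_2)$. For each one that can arise, fix one derivation $A\Rightarrow^*\alpha'B\beta'$ with the same two sets, and let $K$ bound all lengths $|\alpha'|$.

Now append $s$ to all stacks of the fixed derivation. Continue at $Bs$ with the subtree of $y$. Continue at each other nonterminal with the subtree of an exit that has the same label and lies on the same side. Substituting the result for the subtree of $x$ proves (2).

For (1), prune only at the exits of $x$. Fix one derivation $A\Rightarrow^*\alpha'$ for each possible pair of a nonterminal and a set of exit nonterminals, and enlarge $K$ accordingly. ∎

## 5 Dyck words beside the spine

We show that a left node cannot produce a deep Dyck word whose parentheses are all different.

The word $\varepsilon$ is *complete of depth $0$*. The word $\langle0^n\rangle g_1g_2g_3\langle1^n\rangle$ is *complete of depth $i+1$* if $g_1,g_2,g_3$ are complete of depth $i$.

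Let $g$ be a Dyck word in which no parenthesis occurs twice. The graph $\Lambda(g)$ has the parentheses of $g$ as vertices. Its edges join consecutive parentheses and join partners, so its maximum degree is at most three. A vertex set *cuts* an edge if it contains exactly one endpoint.

**Lemma 5.1.** *If $g$ is complete of depth $i\ge1$, then every linear order on the vertices of $\Lambda(g)$ has an initial part that cuts at least $i$ edges.*

*Proof.* For $i=1$, take the first vertex. Let $i>1$ and $g=\langle0^n\rangle g_1g_2g_3\langle1^n\rangle$. Some $g_j$ contains neither the first nor the last vertex of the order.

By induction, some initial part $Q$ cuts at least $i-1\ge1$ edges of $\Lambda(g_j)$. It is nonempty and proper, so it contains the first vertex and not the last. The graph obtained by deleting the vertices of $g_j$ is connected, because $\langle0^n\rangle$ and $\langle1^n\rangle$ are adjacent. It contains both the first and the last vertex, so $Q$ cuts one of its edges too. ∎

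*From now on, let $H=(3K+2)|N|+K+2$.*

**Lemma 5.2.** *Consider a derivation tree of $U\diamond V$ such that no parenthesis occurs twice in $U$. Then no left node has a complete Dyck word of depth $H$ as a factor of its yield.*

*Proof.* Say that a left node $e$ *contains* a parenthesis if the parenthesis is a factor of $\mathrm{yd}(e)$. By (2), it is equivalent that it be a factor of $\gamma(\mathrm{yd}(e))$.

Suppose that such a Dyck word $g$ occurs in the yield of a left node $v$. We may assume that the parent $v'$ of $v$ lies on the spine. Both have the same stack $s$.

For $0\le j\le|s|$, take the maximal part of the spine around $v'$ on which all stacks have length at least $j$. Its endpoints have stacks of length exactly $j$, because the first and last spine nodes have empty stacks. So they form a segment $I_j$. The left piece of $I_j$ includes $\mathrm{yd}(v)$.

Let $\mathcal E_j$ be the set of left exits of $I_j$ that are descendants of $v$. These are the topmost descendants of $v$ at which a pop is applied to a stack of length $j$. Also put $\mathcal E_{|s|+1}=\{v\}$.

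Let $Q_j$ be the set of parentheses of $g$ contained in some node of $\mathcal E_j$. We have $\mathcal E_0=\emptyset$, and every node of $\mathcal E_j$ descends from a node of $\mathcal E_{j+1}$. Therefore

$$\emptyset=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_{|s|+1},$$

and the last set contains all parentheses of $g$. We prove three claims for $0\le j\le|s|$.

**(I)** *A left exit of $I_j$ that contains a parenthesis is the only left exit of $I_j$ with its nonterminal.*

Two left exits with the same nonterminal have the same label. By Lemma 4.2, they contain the same parentheses. Their yields are disjoint and no parenthesis occurs twice, so they contain none. This proves (I).

Consequently, at most $|N|$ nodes of $\mathcal E_j$ contain a parenthesis, and $Q_j$ is a union of at most $|N|$ runs of consecutive parentheses.

**(II)** $|Q_{j+1}\setminus Q_j|\le K|N|$.

Let $e\in\mathcal E_{j+1}$ contain a parenthesis. There are at most $|N|$ such nodes. Let $e'$ be the child of $e$ if $j<|s|$, and let $e'=v$ otherwise. Then $\mathrm{yd}(e')=\mathrm{yd}(e)$, and the exits of $e'$ belong to $\mathcal E_j$.

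By Lemmas 4.3(1) and 4.2, $\gamma(\mathrm{yd}(e))$ is a product of at most $K$ factors. Each has length at most one or equals $\gamma(\mathrm{yd}(e''))$ for some $e''\in\mathcal E_j$. A parenthesis of $g$ that lies inside one factor therefore belongs to $Q_j$. Any other parenthesis of $g$ in $\mathrm{yd}(e)$ spans a border between factors, and each border is spanned by at most one parenthesis. So $e$ contributes at most $K$ new parentheses.

**(III)** *At most $K+1$ elements of $Q_j$ have their partner outside $Q_j$.*

Apply Lemma 4.3(2) to $I_j$, obtaining $U'=\lambda\ell'\lambda'$. Let $q\in Q_j$. By (I), the yield of the exit containing $q$ is one of the factors of $\ell'$. Hence $q$ occurs in $U'$, and by (Y3) so does its partner $\bar q$.

The only occurrence of $\bar q$ in $U$ is inside $\mathrm{yd}(v)$. Thus $\bar q$ is a factor of neither $\lambda$ nor $\lambda'$. If $\bar q$ lies in the yield of a left exit of $I_j$, then that exit descends from $v$, and so $\bar q\in Q_j$.

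It follows that if $\bar q\notin Q_j$, then its occurrence in $U'$ spans one of the at most $K+1$ borders between $\lambda$, the factors of $\ell'$, and $\lambda'$. Different parentheses span different borders, which proves (III).

By (I) and (III), $Q_j$ cuts at most $2|N|+K+1$ edges of $\Lambda(g)$. Order the vertices so that every $Q_j$ is an initial part. By (II), each initial part differs from some $Q_j$ with $j\le|s|$ in at most $K|N|$ vertices. It therefore cuts at most

$$2|N|+K+1+3K|N|=H-1$$

edges. This contradicts Lemma 5.1. ∎

## 6 A witness for $\mathcal L(G)\ne Y$

Define the *weight* of a word by $\theta(u)=|u|_a+|u|_c-|u|_b-|u|_d$. Let

$$W_0=c,\qquad W_0'=d,\qquad W_i=a^i\,c\,(W'_{i-1})^i,\qquad W'_i=(W_{i-1})^i\,d\,b^i\qquad(i\ge1).$$

If each cell $(n,z,m)$ is written as $a^nzb^m$, then $W_i$ spells an $A$-block and $W_i'$ spells a $B$-block. By induction, $\theta(W_i)=1$ and $\theta(W'_i)=-1$.

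**Proposition 6.1.** *A prefix that ends immediately before or after a marker has weight at least $i$ in $W_i$, and at least $i-1$ in $W_i'$.*

*Proof.* The case $i=0$ is clear. Let $i\ge1$.

In $W_i$, the displayed $c$ gives the weights $i$ and $i+1$. The $j$-th copy of $W'_{i-1}$ is preceded by a word of weight $i+2-j\ge2$. By induction, the prefix within that copy adds at least $i-2$.

In $W'_i$, the $j$-th copy of $W_{i-1}$ is preceded by a word of weight $j-1\ge0$, and the prefix within that copy adds at least $i-1$. The displayed $d$ gives the weights $i$ and $i-1$. ∎

Take the $A$-block spelled by $W_{2K+1}$. It has at least two cells. Choose complete Dyck words $g_1,\dots,g_r$ of depth $H$ such that no parenthesis occurs twice in $g_1\cdots g_r$. Let $U\diamond V\in Y$ be the word given by (2).

**Proposition 6.2.** *If $U=U_1U_2$ and both $U_1$ and $U_2$ contain a marker, then $\theta(U_1)\ge2K+1$.*

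*Proof.* A prefix of $U$ that ends immediately before or after a marker has the same weight as the corresponding prefix of $W_{2K+1}$. This weight is at least $2K+1$.

Between consecutive markers, $U$ reads $g_i\,a^{n_{i+1}}b^{m_i}$. Along this factor the weight stays constant, then rises, then falls. So its minimum is attained at one of the two ends. ∎

This is where the exchange of the chains by $h_1$ is used. The opposite order $b^{m_i}a^{n_{i+1}}$ would let the weight fall first.

**Theorem 6.1.** *The language $Y$ is not indexed.*

*Proof.* Fix a derivation tree of $U\diamond V$ in $G$. A factor of $U$ with two markers contains some $g_i$. By Lemma 5.2, the yield of each left node therefore contains at most one marker.

Call a segment *wide* if its left piece contains all markers of $U$. The whole spine is wide. Choose a wide segment $(x,y)$ with as few nodes as possible. It has at least two edges, because otherwise its left piece would be empty or the yield of one left node.

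Suppose that every node strictly between $x$ and $y$ has a longer stack than $x$. Then the segment begins with a push and ends with a pop. Removing these two steps gives a shorter segment with the same left piece, which is impossible.

So some node strictly between $x$ and $y$ has the same stack as $x$. It divides $(x,y)$ into two shorter segments, with left pieces $\ell_1$ and $\ell_2$. Write

$$U=\lambda\,\ell_1\ell_2\,\lambda',\qquad U_1=\lambda\ell_1,\qquad U_2=\ell_2\lambda'.$$

The words $\lambda$ and $\lambda'$ contain no marker. Neither of the shorter segments is wide, so both $\ell_1$ and $\ell_2$ contain a marker.

Apply Lemma 4.3(2) separately to the two segments. We obtain words $\ell_1'$ and $\ell_2'$, each with at most $K$ markers, such that $\lambda\ell_1'U_2$ and $U_1\ell_2'\lambda'$ both satisfy (Y2).

The first equation of (Y2), for $U_1\ell_2'\lambda'$, gives

$$|U_1|_a-|U_1|_d=|\ell_2'\lambda'|_d-|\ell_2'\lambda'|_a\le K.$$

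The second equation, for both $U_1U_2$ and $\lambda\ell_1'U_2$, gives

$$|U_1|_c-|U_1|_b=|\lambda\ell_1'|_c-|\lambda\ell_1'|_b\le K.$$

Thus $\theta(U_1)\le2K$, contrary to Proposition 6.2. ∎

This completes the proof of Theorem 3.1.

## 7 Star-like and planar homomorphisms

Let $h\colon T_\Sigma\to T_\Delta$ be linear. A node of $h(\tau)$, for $\tau\in\Sigma$, is *branching* if at least two of its child subtrees contain variables. We call $h$ *star-like* if each $h(\tau)$ has at most one branching node. This always holds when the symbols of $\Sigma$ have rank at most two.

A *separated triple* for $\tau$ is a triple $(i,j,l)$ of distinct indices such that $x_i,x_j,x_l$ occur in $h(\tau)$, and some subtree of $h(\tau)$ contains $x_i$ and $x_l$ but not $x_j$. We call $h$ *planar* if there is no separated triple with $i<j<l$. For example, $h_0$ is planar but not star-like, and $h_1$ is neither.

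**Theorem 7.1.** *For a linear tree homomorphism $h$, the following are equivalent.*

1. *$h$ is star-like.*
2. *$h^{-1}$ preserves $\mathrm{CF}$.*
3. *$h^{-1}$ preserves $\mathrm{LCF}_k$ for every $k$.*
4. *$h^{-1}(L)\in\mathrm{CF}$ for every $L\in\mathrm{LCF}_2$.*

**Theorem 7.2.** *Let $h\colon T_\Sigma\to T_\Delta$ be a linear tree homomorphism.*

1. *If $h$ is planar and $L\in\mathrm{LCF}_k$, then $h^{-1}(L)$ has the same yield as some language in $\mathrm{LCF}_k$.*
2. *If $h$ is not planar and $\Sigma$ has at least two leaf symbols, then there are $L\in\mathrm{LCF}_2$ and a regular $R$ such that $\mathrm{yd}(h^{-1}(L)\cap R)$ is not indexed. If $h$ is injective, $R$ can be omitted.*

We prove the positive parts first. The case $k=0$ is classical.

**Lemma 7.1.** *Let $\mathcal C$ be $\mathrm{CF}$ or $\mathrm{LCF}_k$ with $k\ge1$, and let $L\in\mathcal C$. If $h$ is star-like, then $h^{-1}(L)\in\mathcal C$. If $h$ is planar, then $h^{-1}(L)$ has the same yield as some language in $\mathcal C$.*

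*Proof.* Call $\tau$ *erasing* if $h(\tau)$ is a variable. Define $h^\sharp(\tau)$ by giving each non-variable node $w$ of $h(\tau)$ the label $(\tau,w)$. Then $h=\pi\circ h^\sharp$ for a relabeling $\pi$. By Lemma 2.1,

$$M=h^\sharp(h^{-1}(L))=\pi^{-1}(L)\cap h^\sharp(T_\Sigma)\in\mathcal C .$$

Take new symbols $E$ of rank one and $Z$ of rank zero, and define a homomorphism $\rho$ as follows. For erasing $\tau$, let $\rho(\tau)=h(\tau)$. Otherwise let $\rho(\tau)=\tau(\zeta_1,\dots,\zeta_n)$, where $\zeta_i=Ex_i$ if $x_i$ occurs in $h(\tau)$, and $\zeta_i=Z$ if it does not.

We expand $E$ and $Z$ by the productions

$$Z\to\tau(Z,\dots,Z)\quad(\tau\in\Sigma),\qquad Ex\to x,\qquad Ex\to\tau(Z,\dots,Ex,\dots,Z).$$

The last production is present when $h(\tau)=x_j$, and has $Ex$ in position $j$. Every $t\in T_\Sigma$ is an expansion of $E\rho(t)$, and all expansions of $E\rho(t)$ have image $h(t)$ under $h$. Hence $h^{-1}(L)$ is the set of expansions of the trees $E\rho(t)$ with $t\in h^{-1}(L)$.

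**(I)** Suppose that $h$ is star-like. By Lemma 2.1, it suffices to find a linear $\psi$ with $\psi\circ h^\sharp=\rho$, and to apply it to $M$.

For non-erasing $\tau$, let the *center* of $h(\tau)$ be its branching node, or its root if it has none. All variables lie below the center, with at most one in each child subtree. Let $\psi$ map the center to $\rho(\tau)$, with $x_i$ renamed to $x_j$ when $x_i$ lies in the $j$-th child subtree.

Any other node with a variable below it has exactly one child subtree containing variables. Let $\psi$ map it to the projection onto that child. The remaining nodes are deleted by an ancestor, and we map them to $Z$. Then $\psi\circ h^\sharp=\rho$.

**(II)** Suppose that $h$ is planar, and let $\tau$ be non-erasing of rank $n$. If $h(\tau)$ has no variable, let $\psi$ map its root to $\rho(\tau)$.

Otherwise, give the root of $h(\tau)$ the interval $\{1,\dots,n\}$. Give each other node whose subtree contains variables the least interval containing their indices. By planarity, the intervals of siblings are disjoint. Also, an index in the interval of a non-variable node that is covered by no child does not occur in $h(\tau)$.

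Let $\psi$ map each non-variable node with an interval to a new symbol, applied to the following arguments in order of increasing index:

- $Ex_j$, if the $j$-th child is a variable;
- $x_j$, if the $j$-th child is not a variable but has an interval;
- $Z$, for each index in the node's interval that no child covers.

All other nodes are deleted by an ancestor, and we map them to $Z$.

Now $\psi(h^\sharp(\tau))$ either equals $\rho(\tau)$ or differs from it only in how $\zeta_1,\dots,\zeta_n$ are bracketed. So the expansions of the trees $Et$ with $t\in\psi(M)$ form a language in $\mathcal C$ with the same yield as $h^{-1}(L)$. ∎

For the negative parts, we encode $L_1$ using a separated triple.

**Lemma 7.2.** *If $h$ has a separated triple, then there is a star-like $\kappa\colon T_{\Sigma_1}\to T_\Sigma$ such that $h\circ\kappa$ is injective and $h(\kappa(L_1))\in\mathrm{LCF}_2$. If the triple is increasing and $\Sigma$ has at least two leaf symbols, then $\kappa$ can be chosen so that $\mathrm{yd}(\kappa(L_1))$ is not indexed.*

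*Proof.* Let $(i,j,l)$ be a separated triple for $\tau$. Let $\alpha,\beta\in\Sigma$ be leaf symbols, distinct if possible. Write $\tilde\tau(x_1,x_2,x_3)$ for $\tau$ with $x_1,x_2,x_3$ in positions $i,j,l$ and $\alpha$ elsewhere. Then

$$h(\tilde\tau(x_1,x_2,x_3))=p_1[x_2,p_2[x_1,x_3]]$$

for trees $p_1,p_2$ that each contain $x_1$ and $x_2$ exactly once.

Define *tags* by $t_0=\beta$ and $t_{m+1}=\tau(\beta,\dots,t_m,\dots,\beta)$, with $t_m$ in position $l$. The tree $h(t_m)$ is a proper subtree of $h(t_{m+1})$, so different tags have different images. Assign different tags $t_\omega$ to the symbols $\omega\in\Sigma_1$, and put

$$
\begin{aligned}
\kappa(\sigma)&=\tilde\tau(t_\sigma,\alpha,\tilde\tau(x_1,x_2,x_3)),\\
\kappa(\mu)&=\tilde\tau(t_\mu,\alpha,\tilde\tau(x_1,\alpha,x_2)),\\
\kappa(\omega)&=\tilde\tau(t_\omega,\alpha,\alpha)\qquad\text{for each leaf symbol }\omega .
\end{aligned}
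$$

This homomorphism is star-like. From $h(\kappa(t))$ one reads off, at a fixed position, the image of the tag of the root of $t$. This determines the root symbol, and then the images of the subtrees of $t$. By induction, $h\circ\kappa$ is injective.

Define a linear homomorphism $\xi$ on $\Delta_1$ by

$$\xi(\delta_1)=h(\tilde\tau(t_\sigma,\alpha,x_1))[p_1],\qquad\xi(\delta_2)=p_2,\qquad\xi(\omega)=h(\kappa(\omega))\ \text{ otherwise}.$$

Then $\xi\circ h_1=h\circ\kappa$. Hence $h(\kappa(L_1))=\xi(\mathcal L(G_1))$, which belongs to $\mathrm{LCF}_2$ by Lemma 2.1.

Finally, suppose that $i<j<l$ and $\alpha\ne\beta$. The maximal runs of $\beta$ in $\mathrm{yd}(\kappa(t))$ are the yields of the tags of the nodes of $t$, listed in preorder. Different tags give runs of different lengths. A finite-state transducer can thus recover $\mathrm{yd}(t)$ from $\mathrm{yd}(\kappa(t))$. By Theorem 3.1, $\mathrm{yd}(\kappa(L_1))$ is not indexed. ∎

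*Proof of Theorem 7.1.* Lemma 7.1 shows that (1) implies (2) and (3). Each of these implies (4).

Suppose that $h$ is not star-like. Then some $h(\tau)$ has two branching nodes, one above the other, because the lowest common ancestor of two incomparable branching nodes is branching. Choose two variables below the lower node, and a third that branches off at the upper node. This gives a separated triple.

Take $\kappa$ from Lemma 7.2, and put $L=h(\kappa(L_1))\in\mathrm{LCF}_2$. By injectivity, $\kappa^{-1}(h^{-1}(L))=L_1$. If $h^{-1}(L)$ were context-free, then so would $L_1$ be, by Lemma 7.1 applied to $\kappa$. This contradicts Theorem 3.1, so (4) fails. ∎

*Proof of Theorem 7.2.* Part (1) follows from Lemma 7.1. For (2), take $\kappa$ from Lemma 7.2, and put $L=h(\kappa(L_1))$ and $R=\kappa(T_{\Sigma_1})$. Then $R$ is regular and $h^{-1}(L)\cap R=\kappa(L_1)$. If $h$ is injective, then already $h^{-1}(L)=\kappa(L_1)$. ∎

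## 8 Conclusion

Osterholzer, Dietze and Herrmann [11] proved that $\mathrm{LCF}_1$ is closed under all inverse linear tree homomorphisms. Together with Theorem 7.1, this settles the closure question for every rank $k$ and every linear homomorphism $h$:

> $h^{-1}$ preserves $\mathrm{LCF}_k$ if and only if $k\le1$ or $h$ is star-like. In all other cases, the preimage of some language in $\mathrm{LCF}_2$ is not context-free.

For planar homomorphisms, a linear grammar of the same rank still generates the right words. Without planarity, exchanging two neighboring subtrees can take the yield outside the indexed languages. Our lower bounds concern unrestricted derivations; we have not treated copying grammars in the inside-out mode.
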